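# The Exact Phase Diagram of AdS$_5$ Black Holes with Five Chemical Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the grand canonical thermodynamics of AdS$_5$ black holes with three independent R-charges and two independent angular momenta, both at finite temperature and in the BPS limit. We find the Hawking-Page temperature for arbitrary chemical potentials. Apart from a kinematic factor, the free energy is symmetric under all permutations of the five potentials, including those that exchange rotation with R-charge. BPS black holes correspond to hexagons of area $\pi/2$ inscribed in a circle. This allows us to count them and determine their stability throughout the phase diagram.

## 1 Introduction and Summary

The phase diagram of black holes in AdS$_5\times S^5$ depends on the temperature and on five potentials
$$\mu_j=(\Phi_1,\Phi_2,\Phi_3,\Omega_a,\Omega_b),\qquad\text{conjugate to}\qquad q_j=(Q_1,Q_2,Q_3,J_a,J_b).\tag{1.1}$$
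Its central feature is the Hawking-Page transition [2]. It has been studied on slices: without rotation [3], without charge [4], with equal angular momenta [5], and with equal charges [1].

BPS black holes have a phase diagram of their own. It was found in [6] for equal charges and angular momenta, with potentials restricted as in the superconformal index. Ezroura, Larsen, Liu and Zeng [1] relaxed that restriction through a fugacity $\varphi'$ and, separately, allowed unequal angular momenta. An off-shell version appeared in [7]. More recently, a microcanonical BPS phase diagram was proposed for all five charges [8].

The general solutions are known [9, 10], but their thermodynamics involves auxiliary parameters that are hard to eliminate even for equal charges. To our knowledge the phase diagram has not been determined for general potentials. In this article we obtain the following results.

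- **The transition temperature.** For all $|\mu_j|<1$,
$$2\pi T_{\rm HP}=\max_{d_1,d_2}\big[V(\mu_1,\mu_2,d_1)+V(d_1,\mu_3,d_2)+V(d_2,\mu_4,\mu_5)\big],\tag{1.2}$$
where $V(x,y,z)=\sqrt{1-x^2-y^2-z^2+2xyz}$. The maximum is over $d_1,d_2\in[-1,1]$ with all three roots real, and $T_{\rm HP}=0$ if there are no such values.
- **A hidden symmetry.** The Gibbs free energy $G$ has a closed form in elliptic functions, and $(1-\Omega_a^2)(1-\Omega_b^2)\,G$ is symmetric in all five $\mu_j$.
- **The complete BPS phase diagram.** For any positive BPS potentials $x_j=\lim_{T\to0}(1-\mu_j)/T$ there are at most two black holes. One is stable and the other has exactly one unstable direction. The transition occurs when
$$\text{the convex cyclic pentagon with sides }\sqrt{x_1},\dots,\sqrt{x_5}\text{ has area }\pi/2.\tag{1.3}$$

We work in two-derivative $U(1)^3$ gauged supergravity and compare the black holes of [9, 10] with thermal AdS, whose free energy vanishes at order $N^2$. At finite temperature we do not consider hairy solutions, and we do not examine the causal structure outside the horizon.

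Section 2 treats finite temperature. Section 3 derives the BPS free energy, and section 4 the BPS phase diagram. The algebra specific to the solution of [9] is in the appendix.

## 2 Thermodynamics of General AdS$_5$ Black Holes

In this section we first remove the auxiliary parameters and then pass to the grand canonical ensemble. We set the AdS radius to one and write $\nu=N^2/2$ and $S=2\pi s$. The indices are $I=1,2,3$ for charges, $i=4,5$ for angular momenta, $j=1,\dots,5$ and $A=0,\dots,5$. We also use the signs $\epsilon_I=1$, $\epsilon_i=-1$.

### 2.1 A Mass Formula

Introduce the polynomials
$$\Pi_Q=\prod_I(X-q_I^2),\qquad \Pi_J=\prod_i(X-q_i^2),\qquad \Pi=\Pi_Q\Pi_J,\qquad B=MX^2+\lambda X+\prod_jq_j.\tag{2.1}$$
We show in appendix A.1 that for each of Wu's solutions [9] there are $\lambda,\kappa,\alpha^2,\gamma^2$ such that
$$\Pi+B^2=X(X+\alpha^2)(X+\gamma^2)(X+\kappa)^2\tag{2.2}$$
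identically in $X$. Moreover, the entropies of the three horizons are given by the roots $X=-s^2$ of
$$\Pi_Q-\nu^2\Pi_J=2\nu B.\tag{2.3}$$
This extends the entropy product rule [11], which fixes the constant term of (2.3). Treating all horizons together is also the theme of [12].

Equation (2.2) says that a quintic has a double root, which determines $\lambda(M,q_j)$. AdS-Schwarzschild has $M=3\alpha$, $\gamma=0$, $\kappa=4\alpha^2$ and $\lambda=4\alpha^3$. There the $\lambda$ derivative and the second $X$ derivative of the quintic are nonzero at $X=-\kappa$, so the nearby solution for $\lambda$ is unique. By "the family" we mean the connected component of Wu's parameter region $\alpha^2>\max(0,\gamma^2)$ that contains AdS-Schwarzschild, with $\alpha>0$.

On a horizon, define $\eta$ by
$$\eta\,(X+\kappa)=B+\nu\Pi_J=\Pi_Q/\nu-B,\qquad\text{so that}\qquad\eta^2=X(X+\alpha^2)(X+\gamma^2).\tag{2.4}$$
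Let $\delta$ denote a variation at fixed $X$. At both $X=0$ and $X=-\kappa$ we have $\Pi=-B^2$ and $\delta\Pi=-2B\,\delta B$. Therefore $\delta B-B\,\delta\Pi/2\Pi$ vanishes at these points, and partial fractions give
$$\delta B+B\sum_j\frac{q_j\,dq_j}{X-q_j^2}=X(X+\kappa)\Big(dM+\sum_j\frac{Y_j\,dq_j}{X-q_j^2}\Big),\qquad Y_j=\frac{B(q_j^2)}{q_j(q_j^2+\kappa)}.\tag{2.5}$$
Now vary (2.3), including $\nu$, and use (2.4) and (2.5). The result is the first law
$$dM=T\,dS+\sum_j\mu_j\,dq_j+G\,\frac{d\nu}{\nu},\qquad G=\frac{\eta}{s^2},\qquad\mu_j=\frac{Y_j-\epsilon_jGq_j}{q_j^2+s^2}.\tag{2.6}$$
The equations are homogeneous in $(M,q_j,s,\nu)$, so $G=M-TS-\mu\cdot q$ is the Gibbs free energy. From (2.4) we have $s^2G^2=(\alpha^2-s^2)(s^2-\gamma^2)$. Hence every black hole in the family obeys
$$s\le\alpha.\tag{2.7}$$

### 2.2 The Grand Canonical Free Energy

We use Jacobi's functions $\mathrm{sn},\mathrm{cn},\mathrm{dn},\mathrm{cs}=\mathrm{cn}/\mathrm{sn},H,\Theta,Z$ of modulus $0<k<1$ [13]. Choose six numbers with $\sum_Au_A=2K$ and $u_j>|u_0|$. Set $\theta_j=u_j+\epsilon_ju_0$, so that $\sum_j\theta_j=2K$. The thermodynamics is solved by
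$$\mu_j=\frac{\mathrm{dn}\,u_j}{\mathrm{dn}\,u_0},\qquad2\pi T=\frac{\sum_AZ(u_A)}{\mathrm{dn}\,u_0},\qquad G=-\alpha k^2\,\frac{\mathrm{sn}\,u_0\,\mathrm{cn}\,u_0}{\mathrm{dn}\,u_0},\tag{2.8}$$
$$q_j=\alpha\,\mathrm{cs}\,\theta_j,\qquad s=\alpha\,\mathrm{dn}\,u_0,\qquad M=\alpha\sum_j\big[Z(\theta_j)+\mathrm{cs}\,\theta_j\,\mathrm{dn}\,\theta_j\big],\tag{2.9}$$
where
$$\alpha=\frac{\nu}{(1-\Omega_a^2)(1-\Omega_b^2)}\;\frac{k^{3/2}\,\Theta(0)^3}{\mathrm{dn}^4u_0\;\Theta(u_0)^3}\prod_j\frac{H(u_j+u_0)}{\Theta(u_j)}.\tag{2.10}$$
The permutation symmetry of $(1-\Omega_a^2)(1-\Omega_b^2)G$ is manifest.

To verify these formulae, parametrize the curve (2.4) by $X=\alpha^2\mathrm{cs}^2\theta$ and $\eta=-\frac\alpha2\,dX/d\theta$, with $\gamma^2=(1-k^2)\alpha^2$. Consider
$$F(\theta)=\alpha^5\prod_j\frac{H'(0)\,H(\theta_j-\theta)}{H(\theta_j)\,H(\theta)}.\tag{2.11}$$
It has periods $2K$ and $2iK'$ because $\sum\theta_j=2K$, and its only pole is of order five at $\theta=0$. Hence $F=\eta(X+\kappa)-B(X)$ for some $\kappa$ and some quadratic $B$.

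The expansion at $\theta=0$ shows that the leading coefficient of $B$ is $\alpha\sum H'(\theta_j)/H(\theta_j)$, which is $M$ in (2.9). The value at $\theta=K$ gives $B(0)=\prod q_j$. Finally, $-F(\theta)F(-\theta)$ is a monic quintic in $X$ with roots $q_j^2$. This is (2.2).

Place the horizon at $\theta=u_0+iK'$. There $X=-s^2$ and $\eta=s^2G$, with $s$ and $G$ as stated, and (2.3) holds if $F=\nu\Pi_J$. At this point
$$F=\alpha^5\prod_j\frac{H'(0)\,\Theta(\theta_j-u_0)}{H(\theta_j)\,\Theta(u_0)},\qquad s^2+q_i^2=\alpha^2\,\frac{H'(0)^2\,\Theta(\theta_i+u_0)\,\Theta(\theta_i-u_0)}{H(\theta_i)^2\,\Theta(u_0)^2}.$$
Since $F(\theta_j)=0$, we have $Y_j=\alpha^2\,\mathrm{dn}\,\theta_j/\mathrm{sn}^2\theta_j$. The addition theorem for $\mathrm{dn}$ then turns (2.6) into the stated $\mu_j$. Solving $F=\nu\Pi_J$ for $\alpha$ gives (2.10), on using $H'(0)=\sqrt k\,\Theta(0)$ and
$$1-\mu_i^2=\frac{k\,\Theta(0)^2\,H(u_i+u_0)\,H(u_i-u_0)}{\mathrm{dn}^2u_0\;\Theta(u_i)^2\,\Theta(u_0)^2}.$$
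The addition theorems also give
$$Z(\theta_j)+\mathrm{cs}\,\theta_j\,(\mathrm{dn}\,\theta_j-\mu_j)=Z(u_j)+\epsilon_j\big[Z(u_0)+G/\alpha\big].$$
Summing over $j$ and using $TS=M-\mu\cdot q-G$ yields the temperature.

It remains to check the branch. For equal $u_j$ and $k\to1$ at fixed $u_0$ we find $q_j\to0$, $\gamma\to0$, $M\to3\alpha$ and $s\to\nu e^{3u_0}$. This is AdS-Schwarzschild with $r_+=e^{u_0}$. By the local uniqueness of $\lambda$, the formulae describe Wu's black holes near this limit.

### 2.3 Spherical Polygons

To cover all values of the potentials we rewrite (2.8) in elementary terms. We use the classical relation between spherical triangles and the addition of elliptic functions.

The function $V$ is $\sqrt{\det\Gamma}$, where $\Gamma$ is the Gram matrix of three unit vectors. Assign numbers $z_A$ to the sides of an $n$-gon and cut it into triangles along the diagonals from one vertex. Let $\mathcal V_n(z)$ be the maximum of $\sum V$ over the numbers assigned to the diagonals, with every $\Gamma$ positive semidefinite. Thus $\mathcal V_5(\mu)$ is the right side of (1.2).

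Let $\mathcal D_n$ be the open convex set of $z$ for which every $\Gamma$ can be made positive definite. With $\psi_A=\arccos z_A\in(0,\pi)$, it is given by [14]
$$\sum_{A\in E}\psi_A-\sum_{A\notin E}\psi_A<(|E|-1)\pi\qquad\text{for every set }E\text{ of odd size}.\tag{2.12}$$
We write $c_A=-\partial\mathcal V_n/\partial z_A$. We need four properties.

**Concavity.** A variation $\delta\Gamma\ne0$ has zero diagonal, so it is indefinite. The three eigenvalues $\varepsilon_r$ of $\Gamma^{-1}\delta\Gamma$ therefore include both signs, and
$$\delta^2V/V=\tfrac14\Big(\sum\varepsilon_r\Big)^2-\tfrac12\sum\varepsilon_r^2<0.$$
Each triangle contains a side with $|z_A|<1$, so a degenerate one has rank two. Opening it by $\varepsilon$ gains a volume of order $\sqrt\varepsilon$, so for $z\in\mathcal D_n$ the maximum is interior. Thus $\mathcal V_n$ is analytic and strictly concave on $\mathcal D_n$. It is continuous along rays up to the boundary, being concave and a maximum over a compact set.

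**Elliptic form.** If $u_A>0$, $\sum u_A=2K$ and $z_A=\mathrm{dn}\,u_A$, then
$$\mathcal V_n=\sum_AZ(u_A),\qquad c_A=\mathrm{cs}\,u_A.\tag{2.13}$$
For $n=3$ this follows from $\mathrm{dn}\,u_1=\mathrm{dn}\,u_2\,\mathrm{dn}\,u_3+k^2\,\mathrm{sn}\,u_2\,\mathrm{sn}\,u_3\,\mathrm{cn}\,u_1$, which gives $V=k^2\prod\mathrm{sn}\,u_A=\sum Z(u_A)$. For larger $n$, assign to each diagonal the $\mathrm{dn}$ of a partial sum of the $u_A$. Its arguments in the two adjacent triangles add to $2K$. Their contributions to $\sum Z$ and to the derivative cancel, so this choice is the maximum.

Conversely, $z$ determines $k^2=(1-z_A^2)(1+c_A^2)$ and then each $u_A$. The points $z_A=\mathrm{dn}\,u_A$ therefore fill an open set.

**Symmetry.** By (2.13) and analyticity, $\mathcal V_n$ is invariant under permutations. It is also invariant under an even number of sign changes, which amount to reversing unit vectors.

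**Boundary.** At a boundary point with all $|z_A|<1$, one of the inequalities (2.12) is saturated. After sign changes it says that one $\psi_A$ is the sum of the others. This forces every triangle to be degenerate. Hence $\mathcal V_n=0$ there, and its gradient diverges because of the $\sqrt\varepsilon$ growth.

### 2.4 The Hawking-Page Transition

Set $2\pi T_{\rm HP}=\mathcal V_5(\mu)$ for $\mu\in\mathcal D_5$, and $T_{\rm HP}=0$ otherwise. We now establish two statements.

- For $0<T\le T_{\rm HP}$, no black hole in the family has negative free energy.
- For each $T>T_{\rm HP}$, the large branch, defined by continuation from large AdS-Schwarzschild, contains exactly one black hole. It has $G<0$. If $T_{\rm HP}>0$, then $G\to0$ as $T\to T_{\rm HP}$.

**Below the transition.** The appendix gives square roots $\tilde q_j$ of $q_j^2+\gamma^2$ that are analytic on the family. Define $\tilde z_j=\tilde q_j/\sqrt{q_j^2+\alpha^2}$, so that $|\tilde z_j|<1$. On the open set described by section 2.2 we have $\tilde z_j=\mathrm{dn}\,\theta_j$, and (2.9) and (2.13) give
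$$q_j=\alpha\,c_j(\tilde z),\qquad M=\alpha\,\mathcal V_5(\tilde z)+\tilde z\cdot q.\tag{2.14}$$
These relations persist by analyticity as long as $\tilde z\in\mathcal D_5$. The boundary cannot be reached, because $q_j/\alpha$ is finite. So they hold on the entire family.

Concavity now gives $M\ge\alpha\mathcal V_5(\mu)+\mu\cdot q$ for every $\mu\in\mathcal D_5$. Together with (2.7),
$$M-TS-\mu\cdot q\ \ge\ (T_{\rm HP}-T)\,S.\tag{2.15}$$
This proves the first statement.

**Above the transition.** Take $u_0>0$ and $z_A=\mathrm{dn}\,u_A$. By (2.13) and the addition theorem for $\mathrm{cs}$, the solution of section 2.2 reads
$$\mu_j=\frac{z_j}{z_0},\qquad2\pi T=\frac{\mathcal V_6(z)}{z_0},\qquad-\frac Gs=\frac{(1-z_0^2)\,c_0}{z_0^2},\qquad\frac{q_j}s=\frac{(1-z_j^2)z_0c_j-\epsilon_j(1-z_0^2)z_jc_0}{z_0(z_0^2-z_j^2)},\tag{2.16}$$
with $\alpha=s/z_0$ and $1-\gamma^2/\alpha^2=(1-z_0^2)(1+c_0^2)$. These expressions are analytic on the convex set
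$$\mathcal L=\{z\in\mathcal D_6:\ z_0>|z_j|\ \text{for all }j\}.$$
Symmetry and strict concavity give $(c_0\pm c_1)(z_0\pm z_1)>0$, so $c_0>0$ on $\mathcal L$. The first law in the form
$$d\ln(-G)=-\frac sG\Big(2\pi\,dT+\sum_j\frac{q_j}s\,d\mu_j\Big)\tag{2.17}$$
therefore continues $G$ to all of $\mathcal L$, with $G<0$ and $s>0$. The permutation symmetry continues with it. This is the large branch. We show in appendix A.2 that each of its points is the outer horizon of a Wu solution with real parameters.

Fixed potentials correspond to the ray $z=z_0(1,\mu)$. Concavity gives
$$-z_0^2\,\frac{d(2\pi T)}{dz_0}=\mathcal V_6+\sum_Az_Ac_A\ \ge\ \mathcal V_6(0)>0,$$
so $T$ decreases strictly from infinity as $z_0$ increases. If $\mu$ is in the closure of $\mathcal D_5$, the ray ends at $z_0=1$, where $\mathcal V_6(1,\mu)=\mathcal V_5(\mu)$. Otherwise it ends earlier, with $\mathcal V_6=0$. In both cases $T$ takes each value above $T_{\rm HP}$ exactly once.

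Concavity also gives $\mathcal V_6+\sum_jz_jc_j\ge\mathcal V_6(z_0,0,\dots,0)>0$. Then (2.17) implies $d\ln(-G)/dz_0\le-z_0/(1-z_0^2)$, so $G\to0$ as $z_0\to1$. This proves the second statement.

### 2.5 Special Values of the Potentials

- If at most three potentials are nonzero, we can place them in different triangles. The maximum is then at $d_1=d_2=0$, and $2\pi T_{\rm HP}=\sum_j\sqrt{1-\mu_j^2}-2$. This covers static black holes and contains the Kerr-AdS formula of [1].
- For equal charges, let $\Phi=3\Phi_I$ as in [1]. When $\Omega_a=\Omega_b\to1$ a single triangle remains, and $2\pi T_{\rm HP}\to(1-\Phi/3)\sqrt{1+2\Phi/3}$. This agrees with the minimal temperature found there.
- For nonnegative potentials, $T_{\rm HP}=0$ precisely when one $\arccos\mu_j$ is at least the sum of the other four. The black hole then dominates at all temperatures, although every potential is subcritical. Such a gap was observed in [5] for $\Phi_1=\Phi_2$, $\Phi_3=0$, $\Omega_a=\Omega_b$. Its edge is at $\arccos\Phi_1+\arccos\Omega_a=\pi/4$.

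## 3 Supersymmetric Black Holes

The BPS formulae are the limit $k\to0$ of section 2.2. In this section we derive them directly from the supersymmetric solutions, so that no black hole is missed.

### 3.1 The BPS Surface is a Simplex

The solutions of Kunduri, Lucietti and Reall [10] can be labelled by $y_1,y_2,y_3$ (one plus their three charge parameters) and $\rho_a=1/\rho_b=\sqrt{\Xi_b/\Xi_a}$. Their charges and entropy [10, 15] take the form
$$Q_I+Q_J=\nu(y_Iy_J-1),\qquad Q_1+J_{a,b}=\nu\,y_2y_3(\rho_{a,b}\,y_1-1),\qquad s^2=\sum_{I<J}Q_IQ_J-\nu(J_a+J_b),\tag{3.1}$$
together with permutations. The regularity conditions of [10] are $y_I>\max(\rho_a,\rho_b)$ and $s^2>0$. We impose only these, and place no restriction on the signs of the rotation parameters.

Following [16], consider $\mathcal P(x)=\prod_I(Q_I+x)+\nu\prod_i(q_i-x)$. At $x_*=-\nu-\sum Q_I$, the first two relations in (3.1) give
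$$\mathcal P(x_*)=\nu^3(y_1y_2y_3)^2(\rho_a\rho_b-1).$$
Therefore $\rho_a\rho_b=1$ and the entropy formula are together equivalent to $\mathcal P(is)=0$.

Write $q_j=s\cot\theta_j$ with $0<\theta_j<\pi$. The phase of $\mathcal P(is)=0$ requires $\sum\theta_j$ to be an odd multiple of $\pi$. Regularity gives $q_I+q_i>0$, so $\theta_1+\theta_4<\pi$ and $\theta_2+\theta_5<\pi$. Hence
$$\sum_j\theta_j=\pi,\qquad s=\nu\,\frac{\sin\theta_1\sin\theta_2\sin\theta_3}{\sin\theta_4\sin\theta_5}.\tag{3.2}$$
Conversely, at any point of this open simplex all sums of two charges are positive. Then (3.1) defines $y_I>0$ and $\rho_{a,b}$, with $\rho_a\rho_b=1$ and $\rho_{a,b}\,y_I>1$. So the simplex is exactly the set of regular BPS black holes.

### 3.2 The BPS Free Energy and Cyclic Hexagons

The BPS partition function is $Z_{\rm BPS}={\rm Tr}_{\rm BPS}\,e^{-x\cdot q}$, where the $x_j$ are minus the primed potentials of [1]. In particular, $\varphi'=x_4+x_5-x_1-x_2-x_3$. The trace diverges unless all $x_j>0$, because each BPS scalar or derivative carries one unit of a single charge. We assume $x_j>0$ from now on.

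The BPS free energy is $W=x\cdot q-S$. By the BPS first law [1], the black holes with given $x_j$ are the stationary points on the simplex of
$$-W=s\,h,\qquad h=2\pi-\sum_jx_j\cot\theta_j.\tag{3.3}$$
With a Lagrange multiplier $\Lambda$, stationarity reads
$$x_j=\Lambda\sin^2\theta_j-\epsilon_jh\sin\theta_j\cos\theta_j.$$
Both signs of $\epsilon_j$ occur among the acute angles, so $\Lambda>0$. We can therefore write $\Lambda+ih=D^2e^{2i\beta_0}$ with $|\beta_0|<\pi/4$. Setting $\beta_j=\theta_j-\epsilon_j\beta_0$, we obtain $x_j=D^2\sin(\beta_j+\beta_0)\sin(\beta_j-\beta_0)$. Equivalently,
$$D\sin\beta_0=t,\qquad D\sin\beta_j=\sqrt{t^2+x_j},\qquad\sum_A\beta_A=\pi,\qquad\beta_j>|\beta_0|.\tag{3.4}$$
This describes a hexagon inscribed in a circle of diameter $D$, with sides $\ell_0=t$ and $\ell_j=\sqrt{t^2+x_j}$. For $t<0$ the side $\ell_0$ is traversed backwards.

The definition of $h$ in (3.3) becomes a condition on the signed area:
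$$\mathcal A\equiv\frac{D^2}8\sum_A\sin2\beta_A=\frac\pi2.\tag{3.5}$$
The steps are reversible. Thus BPS black holes are in one-to-one correspondence with hexagons (3.4) of area $\pi/2$. Their free energy is
$$W=-\frac{N^2}{2}\,\frac{D^6\sin2\beta_0}{x_4x_5}\prod_j\sin(\beta_j+\beta_0).\tag{3.6}$$
Therefore $x_4x_5W$ is symmetric in all five potentials, and $W<0$ exactly when $t>0$.

## 4 The BPS Phase Diagram for General Potentials

Write $x_j=\hat x_j/\tau$ with $\hat x_4+\hat x_5=2$, so that $\tau$ is the BPS temperature of [1]. Let $\hat{\mathcal A}(t)$ be the area of the hexagon built from the $\hat x_j$, and define
$$\tau_{\rm cusp}=\frac2\pi\inf_t\hat{\mathcal A}(t),\qquad\tau_{\rm HP}=\frac2\pi\hat{\mathcal A}(0).\tag{4.1}$$
If no pentagon has sides $\sqrt{\hat x_j}$, we set $\tau_{\rm HP}=0$. In this section we show the following for every choice of $\hat x_j$.

- There is no black hole for $\tau<\tau_{\rm cusp}$, and there are exactly two for $\tau>\tau_{\rm cusp}$.
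- The small black hole has $W>0$ and exactly one unstable direction. The large one is locally stable.
- The large black hole has $W<0$ exactly when $\tau>\tau_{\rm HP}$. It is then the global minimum of $W$ over the BPS surface.

### 4.1 The Two Branches

Let $\ell_1$ be the longest side. Since $\beta_j+\beta_l<\pi$ for all $j\ne l$, only $\beta_1$ can fail to be acute. We first show that
$$1+\cot\beta_1\sum_{A\ne1}\tan\beta_A>0.\tag{4.2}$$
This is clear for $\beta_1\le\pi/2$. Otherwise $\omega=\pi-\beta_1=\sum_{A\ne1}\beta_A$ is acute, and we need $\sum_{A\ne1}\tan\beta_A<\tan\omega$. For $\beta_0\ge0$ this is superadditivity of the tangent. For $\beta_0<0$, convexity gives
$$\tan\beta_2-\tan|\beta_0|<\tan\omega-\tan(\beta_3+\beta_4+\beta_5),$$
and superadditivity completes the argument.

At fixed $t$, the hexagon is determined by the equation
$$\beta_1+\sum_{A\ne1}\arcsin\Big(\frac{\ell_A}{\ell_1}\sin\beta_1\Big)=\pi.$$
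By (4.2), the derivative of the left side with respect to $\beta_1$ is positive at every solution. So there is at most one hexagon for each $t$, and $\mathcal A(t)$ is smooth on an open set.

At a finite endpoint of this set we must have $D\to\infty$, and then $\mathcal A=O(1/D)\to0$. For $t\to\pm\infty$ the hexagon exists, with $\beta_j\to\pi/6$ or $\pi/4$, and $\mathcal A\to\infty$.

Differentiating $\mathcal A=\frac14\sum\ell_A^2\cot\beta_A$, with $\ell_A\,d\ell_A=t\,dt$, gives
$$\mathcal A'(t)=\frac t2\sum_A\cot\beta_A.\tag{4.3}$$
This is positive for $t\ge0$. At a zero we have $\sum\cot\beta_A=0$, and the linearization of (3.4) is solved by $dD=t\,dt/D$ and $d\beta_A=t\,dt\,\cot\beta_A/D^2$. Hence, at such a point,
$$\mathcal A''=\frac{t^2}{2D^2}\Big[\Big(\sum_j\cot\beta_j\Big)^3-\sum_j\cot^3\beta_j\Big]>0.\tag{4.4}$$
The bracket is positive because all sums $\cot\beta_j+\cot\beta_l$ are positive. To see this, apply $(x+y+z)^3-x^3-y^3-z^3=3(x+y)(y+z)(z+x)$ to $j=1,2,3$, and add the two remaining positive terms.

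Thus $\mathcal A$ has no local maximum. Either it is defined for all $t$ and has a single minimum, or it rises from zero to infinity on each of two half-lines. Bounded intervals cannot contribute solutions. So for $\inf\mathcal A<\pi/2$, equation (3.5) has exactly two roots.

The small black hole is the root with $\mathcal A'<0$, so it has $t<0$ and $W>0$. The large black hole is the root with $\mathcal A'>0$. It has $t>0$ exactly when $\mathcal A(0)<\pi/2$ or the pentagon does not exist. Since areas scale as $1/\tau$, this establishes (4.1) and (1.3).

### 4.2 Stability

Let $\xi_j=\epsilon_j\,d\theta_j/\sin\theta_j$ and $\xi_0=-d\ln s$. At a stationary point the second variation of (3.3) is
$$d^2W=sD^2\sum_A\sin2\beta_A\;\xi_A^2,\qquad\text{subject to}\qquad\sum_A\xi_A\,e^{i\epsilon_A\beta_A}=0,\tag{4.5}$$
where $\epsilon_0=-1$. The complex constraint combines $\sum d\theta_j=0$ with the definition of $\xi_0$.

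The number of negative modes equals that of the unconstrained form, minus that of its inverse evaluated on the two real constraints. Because $\sum_A\epsilon_A=0$, the latter $2\times2$ matrix is diagonal. Its entries are proportional to $\sum\cot\beta_A$ and $\sum\tan\beta_A$. A similar count is known for the area of a polygonal linkage [17].

By (4.2), $\sum\tan\beta_A<0$ exactly when $\sin2\beta_1<0$, so these two contributions cancel. One negative mode remains when $\beta_0<0$ and $\sum\cot\beta_A>0$, and none otherwise. By (4.3), this is the condition $\mathcal A'<0$.

The cases $\beta_0=0$ and $\beta_1=\pi/2$ follow by continuity. Indeed, the determinant is proportional to $\prod\sin2\beta_A\,\sum\cot\beta_A\,\sum\tan\beta_A$, which has a nonzero limit there.

### 4.3 The Dominant Phase

We must still exclude that a positive supremum of $sh$ is approached at the boundary of the simplex. On the set $h\ge0$, an angle can tend to zero only if another equals $\pi-\varepsilon$ with $\varepsilon\to0$. The remaining four are then all of order $\varepsilon$.

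At fixed ratios of these four angles, $s=s_1\varepsilon+O(\varepsilon^3)$ with $s_1>0$, and $h=h_1/\varepsilon+2\pi+O(\varepsilon)$. So $sh=s_1h_1+2\pi s_1\varepsilon+O(\varepsilon^2)$ increases towards the interior. A positive supremum is therefore attained at a stationary point, which can only be the large black hole.

Including thermal AdS, the gravitational result at order $N^2$ is
$$\ln Z_{\rm BPS}=\begin{cases}0,&\tau\le\tau_{\rm HP},\\-W_{\rm large},&\tau>\tau_{\rm HP}.\end{cases}\tag{4.6}$$
The grey galaxies and dual dressed black holes of [8] add nonnegative charges and no entropy at this order, so they cannot lower $W$. If the conjecture of [8] on the BPS spectrum holds, (4.6) is the complete large $N$ partition function.

### 4.4 Equal Charges

We now compare with the cases studied in [1].

- For $\varphi'=0$ and equal angular momenta, $\hat x_j=(\frac23,\frac23,\frac23,1,1)$. The pentagon has $\cos\beta_I=(1+\sqrt{33})/8$, and (4.1) gives the known value $\tau_{\rm HP}\approx0.863$.
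- For $x_4,x_5\to0$, Heron's formula gives the transition $2\sum_{I<J}x_Ix_J-\sum x_I^2=4\pi^2$. At equal $x_I$ this is $\varphi'=-2\sqrt3\pi$, the lower bound found in [1].
- The maximal temperature $2/\varphi'$ of the small branch is the surface $x_I=0$. Beyond it the ensemble does not exist.
- For $\varphi'=0$, the small branch was reported to disappear at $|x_4-x_5|\approx1.26$, and the transition at about $1.5$. Both effects come from requiring $a,b\ge0$, which omits regular black holes (compare appendix B of [18]). In the full family the small black hole always accompanies the large one. The transition persists until the quadrilateral at $x_4=0$ has area $\pi/2$. By Brahmagupta's formula this happens at $|x_4-x_5|=\pi\sqrt{6\sqrt3-9}\approx3.71$.

## 5 Discussion

We have determined the Hawking-Page surface for arbitrary chemical potentials, and the complete BPS phase diagram. At finite temperature our classification is less complete. We have not counted the small black holes, nor excluded further branches with $G<0$ above $T_{\rm HP}$.

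The permutation symmetry is not a symmetry of the solutions, and we have no explanation for it in gravity. It does have a counterpart at zero coupling. With $x=e^{-1/T}$, the letter partition functions of [5] combine into
$$(1-z_B-z_F)\prod_{i,\pm}(1-x^{1\pm\mu_i})=1-x^4-(x-x^3)\chi_{10}-x^{3/2}\chi_{16}+x^{5/2}\chi_{\overline{16}},$$
where the $\chi$ are $SO(10)$ characters of the fugacities $x^{\mu_j}$. The deconfinement condition $z_B+z_F=1$ thus has the same symmetry as (1.2). Whether this persists at intermediate coupling is an open question.

## A The General Nonextremal Solution

### A.1 Derivation of the Mass Formula

Wu's solution [9] has parameters $m>0$, $|a|,|b|<1$ and $\delta_I$. Let $p_I=\sinh^2\delta_I$, with elementary symmetric functions $e_1,e_2,e_3$. Define
$$\sigma=a^2+b^2,\qquad v=a^2b^2,\qquad w=\sigma-v,\qquad\chi=1-w,\qquad n=2\nu m/\chi,$$
$$f_I=\sinh\delta_I\cosh\delta_I,\qquad g_I=\sqrt{(1+a^2p_I)(1+b^2p_I)},\qquad\Upsilon=ab\prod_If_Ig_I.$$
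The charges are
$$\frac{Q_1}n=f_1g_2g_3-ab\,g_1f_2f_3,\qquad\frac{J_a}n=\frac a{1-a^2}\prod_I\cosh\delta_I\sqrt{1+a^2p_I}-b(1-a^2)\prod_I\sinh\delta_I\sqrt{1+b^2p_I},\tag{A.1}$$
and their permutations. The $\tilde q_j$ are the same expressions with the minus sign between the two terms reversed, so $\tilde q_j^2=q_j^2+4n^2\Upsilon$. The mass is
$$M=\frac n{2\chi}\big[3-\sigma-v+2(1-v)e_1+(3w-w^2-2v)e_2+(4\sigma w-2\sigma w^2-4v)e_3\big].$$
With $R=r^2$ and $P=(R+a^2)(R+b^2)$, the radial function is $\Delta_r=(R+1)P+2m\Delta_1+4m^2\Delta_2+8m^3e_3$, where
$$\Delta_1=e_1R^2-[1+(\sigma+v)e_2+4ve_3]R-2ve_2+(w^2-4v)e_3,$$
$$\Delta_2=e_2R-2(\sigma+v)e_3+v(e_2^2-4e_1e_3).$$
The entropy is $s^2=\nu^2\mathsf W/(\chi^2R)$, with $\mathsf W$ given in [9] and in eq. (2.15) of [11]. Collecting powers of $m$ shows that $\mathsf W=(R+v)\Delta_r-4m^2RX/n^2$, where
$$\frac X{n^2}=\frac{\chi P}{4m^2}-\frac{\mathsf bR+\mathsf c}{2m}+\mathsf d-2\Upsilon,\tag{A.2}$$
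$$\mathsf b=1+w(e_1+e_2)+w^2e_3,\qquad\mathsf c=v[1+e_1+(2-w)e_2]+[(w^2-4v)(\sigma-1)+4v^2]e_3,$$
$$\mathsf d=\mathsf f-we_3(2+we_1),$$
$$\mathsf f=ve_2(1+e_1+e_2)+e_3\big[(a^2-b^2)^2+\sigma(1+v)+(a^4+b^4+v^2)e_1+v(\sigma+v)e_2+2v^2e_3\big].$$
Thus $X=-s^2$ on every horizon.

Now vary $m$ at fixed $n,a,b,\delta_I$. The mass and charges stay fixed, while $\nu=n\chi/2m$ varies. The equation $\Delta_r=0$ is a cubic curve in the $(R,m)$ plane. We take generic parameters, the remaining cases following by continuity.

We evaluate $X$ in three limits, using
$$\chi\Delta_1+(R+1)(\mathsf bR+\mathsf c)=\mathsf k\,P,\qquad\mathsf k=\mathsf b+\chi e_1=\Delta_1(-1).$$
The last equality in each case is a polynomial identity, obtained by expanding both sides.

1. For $m\to\infty$ the roots are $R/2m\to-p_I$, and
$$X\to n^2(\chi p_I^2+\mathsf bp_I+\mathsf d-2\Upsilon)=Q_I^2.$$
2. For $m\to0$ and $R\to-a^2$, eliminating $P$ twice through $\Delta_r=0$ gives
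$$X\to n^2\Big[\frac{\mathsf k\,\Delta_1(-a^2)}{(1-a^2)^2}-(1-b^2)\Delta_2(-a^2)+\mathsf d-2\Upsilon\Big]=J_a^2.$$
Similarly, $X\to J_b^2$ for $R\to-b^2$.
3. For $m\to0$ and $R=-1-2m\mathsf k/\chi+\dots$,
$$X=\nu^2+\frac{n\nu}\chi\big[(2-\sigma)\mathsf k+\mathsf b-\mathsf c\big]+O(1)=\nu^2+2\nu M+O(1).$$

Consider the monic cubic whose roots are the three values of $X$. Its coefficients are polynomial in $\nu$, since $R/2m$ solves a monic cubic with coefficients polynomial in $1/m$. By the three limits it equals $\Pi_Q-\nu^2\Pi_J-2\nu B$, where $B$ is a quadratic with leading coefficient $M$. The product rule [11] states that
$$\prod_{\rm horizons}s^2=-(Q_1Q_2Q_3+\nu J_aJ_b)^2.\tag{A.3}$$
This gives $B(0)=\prod q_j$ and proves (2.3).

On the cubic curve, the only pole of $X$ is a double pole at $(R,m)=(-1,0)$. Its derivative along the invariant vector field, $\eta=-\frac n4\,\partial_R\Delta_r\,dX/dm$, therefore squares to a monic cubic in $X$. The function $B+\nu\Pi_J$ has a single pole, of order five, and its square is $\Pi+B^2$. Hence it equals $\eta(X+\kappa)$ for some $\kappa$.

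The quintic $\Pi+B^2$ vanishes at $X=0$. This root is simple when exactly one charge vanishes, so it is a root of $\eta^2$. This proves (2.2).

The reflection $\delta_1\to-\delta_1$ preserves the curve and shifts $X$ by $4n^2\Upsilon$. This identifies a second root of $\eta^2$. For the third, evaluate $\eta$ in the first limit above:
$$\eta=Q_1\tilde Q_1L_1,\qquad L_1=\frac n2\big[1+2p_1+w(p_1p_2+p_1p_3-p_2p_3)\big].$$
We conclude that
$$\gamma^2=4n^2\Upsilon,\qquad\alpha^2=L_1^2-Q_1^2=n^2\Big[\tfrac14(1-we_2)^2-\mathsf f+2\Upsilon\Big].\tag{A.4}$$

### A.2 The Large Branch Consists of Real Solutions

On the family, (A.4) gives $\frac14(1-we_2)^2>\mathsf f+2|\Upsilon|$. Since $\mathsf f\ge0$, the product $we_2$ cannot reach $1$, and so $\alpha^2<n^2/2$. The $L_I$ cannot vanish, so $L_I=\sqrt{Q_I^2+\alpha^2}$. Also $n(1+p_I+p_J)\le L_I+L_J$.

Hence, if the charges, $\alpha$ and $1/\alpha$ are bounded, so are $n$, $1/n$ and the $p_I$. By (A.1), $a^2$ and $b^2$ then stay away from $1$.

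Consider the black holes in the family with a simple outer horizon and with $z=(s/\alpha)(1,\mu)\in\mathcal L$. Take the component that contains large AdS-Schwarzschild. On it, the formulae of section 2.4 hold by analyticity.

The map from this component to $\mathcal L$ is proper. If $z$ converges in $\mathcal L$, the bounds above give a convergent subsequence of parameters. The limit has $\alpha^2>\max(0,\gamma^2)$. Its horizon is a simple root of $\Delta_r$, because $T>0$. It is still the largest root, because (A.3) makes all three roots real whenever one of them has $s^2>0$.

A point with $\mu=0$ has a single preimage. There $q_j=\tilde q_j=0$, which forces $\delta_I=a=b=0$. This preimage is a regular point, since $(M,q_j)$ are local coordinates there and are functions of $z$. The map therefore has degree $\pm1$, and so it covers all of $\mathcal L$.

## References

[1] N. Ezroura, F. Larsen, Z. Liu and Y. Zeng, *The Phase Diagram of BPS Black Holes in AdS$_5$*, arXiv:2108.11542.

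[2] S. W. Hawking and D. N. Page, Commun. Math. Phys. 87 (1983) 577.

[3] M. Cvetič and S. S. Gubser, hep-th/9902195.

[4] S. W. Hawking, C. J. Hunter and M. M. Taylor-Robinson, hep-th/9811056.

[5] K. Murata, T. Nishioka, N. Tanahashi and H. Yumisaki, arXiv:0806.2314.

[6] S. Choi, J. Kim, S. Kim and J. Nahmgoong, arXiv:1811.08646.

[7] *Off-shell phase diagram of BPS black holes in AdS$_5$*, arXiv:2502.01519.

[8] S. Choi, D. Jain, S. Kim, V. Krishna, G. Kwon, E. Lee, S. Minwalla and C. Patel, arXiv:2501.17217.

[9] S.-Q. Wu, arXiv:1108.4159.

[10] H. K. Kunduri, J. Lucietti and H. S. Reall, hep-th/0601156.

[11] M. Cvetič, H. Lü and C. N. Pope, arXiv:1306.4522.

[12] K. Hristov, arXiv:2304.07320.

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, chapters 20–22.

[14] W. Barrett, C. R. Johnson and P. Tarazaga, *The real positive definite completion problem for a simple cycle*, Linear Algebra Appl. 192 (1993) 3.

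[15] S. Kim and K. Lee, hep-th/0607085.

[16] S. Choi, J. Kim, S. Kim and J. Nahmgoong, arXiv:1810.12067.

[17] G. Panina and A. Zhukova, *Morse index of a cyclic polygon*, Cent. Eur. J. Math. 9 (2011) 364.

[18] S. Choi, S. Jeong and S. Kim, arXiv:2103.01401.
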